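# Simply connected Fourier–Mukai partners with different Brauer groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge 1$ we construct derived equivalent, simply connected smooth projective fourfolds with Brauer groups $(\mathbb Z/3)^{4g}$ and $0$. Consequently, the Brauer group is a derived invariant of simply connected varieties of dimension $n$ exactly when $n\le 3$.

## 1. Introduction

Let $X$ be a smooth complex projective variety with Picard number $\rho$. Its Brauer group $\operatorname{Br}(X)=H^2_{\text{ét}}(X,\mathbb G_m)$ has the form
$$\operatorname{Br}(X)\cong(\mathbb Q/\mathbb Z)^{b_2-\rho}\oplus H^3(X,\mathbb Z)_{\rm tors}. \tag{1}$$
The finite summand is the stable birational invariant of Artin and Mumford [AM]. We study how it behaves under the following relation.

**Definition 1.1.** Two smooth projective varieties are *Fourier–Mukai partners* if their bounded derived categories of coherent sheaves are equivalent as $\mathbb C$-linear triangulated categories.

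Partner K3 surfaces have isomorphic Brauer groups. Varieties that are K-equivalent, which are expected to be partners, have isomorphic integral cohomology groups [SS].

On the other hand, Addington [Ad] showed that the Brauer group is not a derived invariant in general. His example is the Calabi–Yau threefold with Brauer group $(\mathbb Z/8)^2$ of [GP], together with its dual abelian fibration. The two are partners by Bak [Ba] and Schnell [Sc]. The dual fibration has trivial Brauer group, but its fundamental group is $(\mathbb Z/8)^2$. In all examples known to us, a change in the Brauer group similarly involves a nontrivial fundamental group. This leaves the following question.

**Problem 1.2.** Do simply connected Fourier–Mukai partners have isomorphic Brauer groups? Do they have isomorphic integral cohomology groups?

We answer both questions in the negative, in the smallest possible dimension. Our main result is Theorem 3.7. It gives simply connected partners $X$ and $Y$ of dimension four with
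$$\operatorname{Br}(X)\cong(\mathbb Z/3)^{4g},\qquad \operatorname{Br}(Y)=0,$$
where $g\geq1$ is arbitrary. Corollary 4.2 extends this to all higher dimensions. Proposition 5.1 shows that the Brauer group cannot change in lower dimension.

As in [Ba, Sc], the equivalence comes from dualizing an abelian surface. We take the surface $E\otimes\Lambda$, where $E$ is an elliptic curve and $\Lambda$ is the hexagonal lattice with its dihedral symmetry group of order $12$. Two features of this lattice matter:

- Neither $\Lambda$ nor its dual has nonzero coinvariants. This lets us kill both fundamental groups.
- Each has a quotient of order three, and the group acts on the two quotients by different characters.

We then multiply by a hyperelliptic curve of genus $g$ on which the group acts by one of these characters, in the manner of the Borcea–Voisin construction [Vo]. This produces Brauer classes on one side only.

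**Plan of the paper.** Section 2 collects the results we quote. In Section 3 we construct the fourfolds and compute their Brauer groups. Section 4 gives an explicit pair and some consequences. Section 5 treats threefolds and lists the questions that remain.

## 2. Background and notation

**Equivariant derived categories.** For a finite group $G$ acting on a smooth projective variety $T$, let $D^G(T)$ be the bounded derived category of equivariant coherent sheaves. We use two results.

(A) [BKR, Theorem 1.1] Suppose that the action is faithful and that stabilizers act on tangent spaces with determinant one. Let $\mathcal H$ be the component of the $G$-Hilbert scheme containing the free orbits. If $\dim(\mathcal H\times_{T/G}\mathcal H)\le\dim T+1$, then $D^b(\mathcal H)\simeq D^G(T)$.

(B) [Pl, Lemma 5] Let $G$ act on $T$ and $T'$. If the kernel of an equivalence $D^b(T)\simeq D^b(T')$ is linearized for the diagonal action, then $D^G(T)\simeq D^G(T')$.

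**Equivariant cohomology.** We write $H^*_G(T)$ for the cohomology of the Borel construction. If $\widetilde T$ is the blow-up of a smooth invariant subvariety $S$ of codimension two, then
$$H^k_G(\widetilde T)=H^k_G(T)\oplus H^{k-2}_G(S). \tag{2}$$
The first integral cohomology group of any space is torsion free. Hence such a blow-up does not change the torsion of $H^3_G$.

**Fundamental groups of quotients.** We need Armstrong's theorem.

(C) [Ar] Let a group $\Gamma$ act properly discontinuously on a simply connected manifold $T$. Then $\pi_1(T/\Gamma)$ is the quotient of $\Gamma$ by the normal subgroup generated by the elements that have a fixed point.

**The hexagonal lattice.** Put $\zeta=e^{\pi i/3}$ and $\Lambda=\mathbb Z[\zeta]$. From now on $G$ is the dihedral group of order $12$ generated by
$$s(x)=\bar x,\qquad t(x)=\zeta\bar x .$$
The rotation $r=ts$ is multiplication by $\zeta$. We set $u=r^2$, $z=r^3=-1$ and $H=\langle u\rangle$. The six reflections form two conjugacy classes, represented by $s$ and $t$. Define characters $\varepsilon,\chi$ of $G$ by
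$$\varepsilon(s)=\varepsilon(t)=-1,\qquad \chi(s)=1,\quad\chi(t)=-1 .$$
Let $\Lambda'=\Lambda\otimes\varepsilon$. The determinant pairing identifies $\Lambda'$ with the dual $G$-module $\Lambda^\vee$.

**Conventions.** Varieties are defined over $\mathbb C$. Cohomology has integer coefficients unless stated otherwise. We put $R=\mathbb Z[\frac12]$.

## 3. Fourfolds associated to the two lattices

We attach a fourfold $X_L$ to each lattice $L\in\{\Lambda,\Lambda'\}$. We first show that the two fourfolds are simply connected partners. We then compute the odd and the $2$-primary parts of their Brauer groups separately. The following lemma contains what we need about the lattices.

**Lemma 3.1.** *Let $L$ be $\Lambda$ or $\Lambda'$.*

1. *Every reflection of $G$ exchanges the two vectors of some basis of $L$.*
2. *$L=(1-s)L+(1-t)L$.*
3. *The group $L/(1-u)L$ has order three. The group $G$ acts on it by $\chi$ if $L=\Lambda$, and by $\chi\varepsilon$ if $L=\Lambda'$.*

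*Proof.* On $\Lambda$, the reflection $s$ exchanges $\zeta$ and $\bar\zeta$, and $t$ exchanges $1$ and $\zeta$. The negative of a reflection of $\Lambda$ is again a reflection in $G$, so (1) also holds for $\Lambda'$.

The operator $1-r=(1-s)+(1-t)s$ is multiplication by the unit $1-\zeta$. This gives (2).

Finally, $\Lambda/(1-\zeta^2)\Lambda\cong\mathbb F_3$ is generated by $1$, and $\zeta\equiv-1$ in it. Since $s(1)=1$ and $t(1)=\zeta$, we get (3). ∎

Choose elliptic curves $E$ and $C$ and a point $c\in C$ of order six. Choose also a curve $F$ of genus $g\ge1$ with an involution $\iota$ such that $F/\iota\cong\mathbb P^1$. Let $G$ act on $N=C\times F$ by
$$s(x,f)=(-x,f),\qquad t(x,f)=(c-x,\iota f).$$
The rotation $r$ acts on $C$ as translation by $c$. So every nontrivial stabilizer on $C$, and on any $G$-variety over $C$, is generated by one reflection. In particular, distinct reflections have disjoint fixed loci.

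The conjugates of $s$ fix smooth curves in $N$, and the conjugates of $t$ fix finitely many points. Let $M$ be the blow-up of $N$ at all these points. Every reflection $\sigma$ then has a nonempty smooth divisor $D_\sigma\subset M$ as its fixed locus.

Let $A=A_L=E\otimes_{\mathbb Z}L$. By Lemma 3.1(1), a reflection $\sigma$ acts on $A\cong E\times E$ by exchanging the factors, for a suitable choice of coordinates. Its fixed locus is therefore an elliptic curve $\Delta_\sigma$. We define
$$V=A\times N,\qquad W=\operatorname{Bl}_{\bigsqcup_\sigma\Delta_\sigma\times D_\sigma}(A\times M),\qquad X_L=W/G .$$
The reflection $\sigma$ acts by $-1$ on the normal bundle of $\Delta_\sigma\times D_\sigma$. Its fixed locus in $W$ is thus the exceptional divisor over this centre. Hence $X_L$ is a smooth projective fourfold. The map $W\to V$ is a composition of two equivariant blow-ups with centres of codimension two.

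**Proposition 3.2.** *The fourfolds $X_\Lambda$ and $X_{\Lambda'}$ are Fourier–Mukai partners.*

*Proof.* Near each singular point, $(A_L\times M)/G$ is analytically isomorphic to $\mathbb C^2\times(\mathbb C^2/\pm1)$. Both the $G$-Hilbert scheme and $X_L$ are the blow-up of its singular surface. The fibres over this surface are projective lines, so the fibre product in (A) has dimension four. Therefore
$$D^b(X_L)\simeq D^G(A_L\times M).$$

Since $\Lambda'\cong\Lambda^\vee$, the surface $A_{\Lambda'}$ is the dual of $A_\Lambda$ with the contragredient action. The Poincaré bundle $\mathcal P$ is invariant under the diagonal action. For each element of $G$ there is a unique isomorphism between $\mathcal P$ and its pull-back that respects a fixed trivialization at the origin. By uniqueness, these isomorphisms form a linearization.

By Mukai's theorem [Mu], the exterior product of $\mathcal P$ with the structure sheaf of the diagonal of $M$ is the kernel of an equivalence $D^b(A_\Lambda\times M)\simeq D^b(A_{\Lambda'}\times M)$. We conclude by (B). ∎

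**Proposition 3.3.** *The fourfold $X_L$ is simply connected and $h^{2,0}(X_L)=0$. In particular, $\operatorname{Br}(X_L)\cong H^3(X_L)_{\rm tors}$.*

*Proof.* Let $\Gamma$ be the group of all lifts of elements of $G$ to the universal cover $\widetilde V=\widetilde A\times\widetilde C\times\widetilde F$. It also acts on the universal cover $W\times_V\widetilde V$ of $W$, with quotient $X_L$. Over every fixed point of a reflection in $V$ there is a fixed point in $W$. So the same elements of $\Gamma$ have fixed points on the two covers. Let $\Gamma_0$ be the normal subgroup they generate.

The group $\Gamma_0$ surjects onto $G$. By (C), it suffices to show that it contains the three factors of $\pi_1(V)$.

- Commutators with lifts of $s$ and $t$ show that $\Gamma_0$ contains $(1-s)\pi_1(A)+(1-t)\pi_1(A)$. This is all of $\pi_1(A)=H_1(E)\otimes L$, by Lemma 3.1(2).
- A lift of $t$ can be chosen independently on the three factors, and every lift to $\widetilde C$ has a fixed point. Take quotients of lifts that have fixed points and differ only on $\widetilde C$. They give all of $\pi_1(C)$.
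- Since $F/\iota$ is simply connected, (C) shows that the group of lifts of $\{1,\iota\}$ is generated by lifts of $\iota$ with fixed points. Hence $\pi_1(F)$ is generated by quotients of two such lifts. As in the previous case, these lie in $\Gamma_0$.

Thus $X_L$ is simply connected.

Let $U=\Lambda\otimes\mathbb C$, an irreducible representation of $G$. The holomorphic one-forms on $A$, $C$ and $F$ give the representations $U$, $\varepsilon$ and $\chi^{\oplus g}$. Therefore
$$H^{2,0}(V)=\varepsilon\oplus(U\otimes\varepsilon)\oplus(U\otimes\chi)^{\oplus g}\oplus(\varepsilon\chi)^{\oplus g}.$$
This has no invariants, so $h^{2,0}(X_L)=0$. Then $b_2=\rho$, and (1) gives the last claim. ∎

The next lemma moves the computation from $X_L$ to the product $V$.

**Lemma 3.4.** *Pull-back gives an isomorphism $H^*(X_L,R)\cong H^*_G(W,R)$ and an injection*
$$H^3(X_L)_{\rm tors}\hookrightarrow H^3_G(W)_{\rm tors}=H^3_G(V)_{\rm tors}.$$

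*Proof.* Let $\pi$ be the map from the Borel construction of $W$ to $X_L$. The stalks of its higher direct images are the cohomology groups of the stabilizers, which have order at most two. This proves the first claim.

It also shows that $\mathrm R^1\pi_*\mathbb Z=0$, and that $\mathrm R^2\pi_*\mathbb Z$ is the constant sheaf $\mathbb Z/2$ on the branch divisor. The Leray spectral sequence gives an exact sequence
$$H^2_G(W)\to H^0(X_L,\mathrm R^2\pi_*\mathbb Z)\to H^3(X_L)\to H^3_G(W).$$
Let $D\subset W$ be the reduced preimage of one component of the branch divisor. The stabilizer of a point acts nontrivially on the fibre of $\mathcal O_W(D)$ exactly when the point lies in $D$. The equivariant Chern classes of these bundles therefore generate the second group. So the last map is injective. The equality in the statement follows from (2). ∎

**Proposition 3.5.** *The odd torsion of $H^3(X_L)$ is $(\mathbb Z/3)^{4g}$ for $L=\Lambda$, and zero for $L=\Lambda'$.*

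*Proof.* By Lemma 3.4 and (2), we must compute the torsion of $H^3_G(V,R)$. The normal subgroup $H$ acts freely on $C$ and trivially on $F$. Put $Z=(A\times C)/H$ and $C'=C/H$. The quotient $G/H$ has order four, and $H^*(F)$ is free. Hence
$$H^3_G(V,R)=H^3(Z\times F,R)^{G}=\bigoplus_{j=0}^2\bigl(H^{3-j}(Z,R)\otimes H^j(F)\bigr)^{G}.$$
The summand with $j=2$ is torsion free.

Consider $j=0$. The map $Z\to C'$ is a bundle with fibre $A$. The element $z$ acts on $Z$ as fibrewise inversion composed with a translation of $C$, and translations act trivially on cohomology. Inversion acts on $H^q(A)$ by $(-1)^q$. The invariant part of the Leray spectral sequence therefore has only even rows, and
$$H^3(Z,R)^{z}=H^1\bigl(\pi_1(C'),H^2(A,R)\bigr).$$
By the inflation–restriction sequence for $\pi_1(C)\subset\pi_1(C')$, the torsion of this group comes from $H^1(H,H^2(A,R))$.

As an $H$-module,
$$H^2(A)=\textstyle\bigwedge^2(\Lambda\oplus\Lambda)=\mathbb Z^2\oplus(\Lambda\otimes\Lambda).$$
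Tensor the exact sequence $0\to\Lambda\to\mathbb Z[H]\to\mathbb Z\to0$ with $\Lambda$. It shows that $H^1(H,\Lambda\otimes\Lambda)$ is a quotient of $\Lambda^H=0$. Also $H^1(H,\mathbb Z)=0$. So the summand with $j=0$ is torsion free.

It remains to consider $j=1$. The bundle $Z\to C'$ has a section, so $\pi_1(Z)=\pi_1(A)\rtimes\pi_1(C')$. We obtain $G$-equivariant identifications
$$H_1(Z)_{\rm tors}=H_1(E)\otimes L/(1-u)L,\qquad H^2(Z)_{\rm tors}=\operatorname{Hom}\bigl(H_1(Z)_{\rm tors},\mathbb Q/\mathbb Z\bigr).$$
By Lemma 3.1(3), the last group is $(\mathbb Z/3)^2$. The group $G$ acts on it by $\chi$ for $L=\Lambda$, and by $\chi\varepsilon$ for $L=\Lambda'$. It acts on $H^1(F)=\mathbb Z^{2g}$ by $\chi$. So it acts on
$$H^2(Z)_{\rm tors}\otimes H^1(F)\cong(\mathbb Z/3)^{4g}$$
trivially in the first case and by $\varepsilon$ in the second. Taking invariants finishes the proof. ∎

**Proposition 3.6.** *The group $H^3(X_L)$ has no $2$-torsion.*

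*Proof.* In this proof the coefficients are $\mathbb Z_{(2)}$. Let $\alpha\in H^3(X_L)$ be a torsion class, and let $\beta\in H^3_G(V)$ be its image under Lemma 3.4. We must show that $\beta=0$. We first restrict $\beta$ to a section and to a fibre.

The section $\{0\}\times M$ meets the centre of $W\to A\times M$ in a Cartier divisor. So it lifts equivariantly to $W$ and gives a section of $X_L\to M/G$. The smooth surface $M/G$ is therefore simply connected, and $H^3(M/G)=0$ by Poincaré duality. It follows that $\beta$ pulls back to zero in $H^3_G(M)$. By (2),
$$\beta|_{\{0\}\times N}=0\quad\text{in }H^3_G(N). \tag{3}$$

Next choose $m\in D_s$, with image $n\in N$. The fibre $A\times\{m\}$ meets the same centre in the Cartier divisor $\Delta_s$, so it lifts $s$-equivariantly to $W$. Its map to $X_L$ factors through $A/s\cong\operatorname{Sym}^2E$. This surface is a $\mathbb P^1$-bundle over $E$ and has torsion-free cohomology. Hence
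$$\beta|_{A\times\{n\}}=0\quad\text{in }H^3_{\langle s\rangle}(A). \tag{4}$$

We now show that (3) and (4) force $\beta=0$. The Borel construction of $N$ is aspherical. Call its fundamental group $\Pi$, and consider the spectral sequence
$$E_2^{p,q}=H^p(\Pi,H^q(A))\Rightarrow H^{p+q}_G(V).$$
The preimage of $H$ in $\Pi$ is the normal subgroup $\pi_1(C')\times\pi_1(F)$. It has a central element acting as $u$, and $1-u$ is invertible on $H^1(A)$ and $H^3(A)$. So this subgroup has no cohomology with these coefficients, and neither has $\Pi$. The odd rows therefore vanish.

The row $q=0$ is split off by the zero section. Put $P=H^2(A)$. By (3), the class $\beta$ is determined by its image
$$\bar\beta\in E_\infty^{1,2}\subset H^1(\Pi,P).$$
Since $\bar\beta$ is torsion, it vanishes in $\operatorname{Hom}(\pi_1(N),P)$. It is thus inflated from a class in $H^1(G,P)$. By (4) and functoriality of the spectral sequence, this class restricts to zero in $H^1(\langle s\rangle,P)$.

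Finally, both restriction maps
$$H^1(G,P)\to H^1(\langle s,z\rangle,P)\to H^1(\langle s\rangle,P)$$
are injective. For the first, the subgroup has index three. For the second, $z$ acts trivially on the torsion-free module $P$, so every class is inflated from $\langle s,z\rangle/\langle z\rangle\cong\langle s\rangle$. Hence $\bar\beta=0$, and so $\beta=0$. ∎

We can now state the main result.

**Theorem 3.7.** *For every $g\ge1$, the varieties $X=X_\Lambda$ and $Y=X_{\Lambda'}$ are simply connected smooth projective fourfolds with*
$$D^b(X)\simeq D^b(Y),\qquad \operatorname{Br}(X)\cong H^3(X)_{\rm tors}\cong(\mathbb Z/3)^{4g},\qquad \operatorname{Br}(Y)=H^3(Y)_{\rm tors}=0 .$$

*Proof.* Combine Propositions 3.2, 3.3, 3.5 and 3.6. ∎

**Corollary 3.8.** *The partners $X$ and $Y$ are not stably birational, and $\pi_2(X)\not\cong\pi_2(Y)$.*

*Proof.* The torsion of $H^3$ is a stable birational invariant [AM]. By the Hurewicz and universal coefficient theorems, it is isomorphic here to the torsion of $\pi_2$. ∎

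### 3.1. The torsion on the other side

The missing Brauer classes of $Y$ reappear in higher degree. Take $L=\Lambda'$ in the proof of Proposition 3.5. Since $H^3(A)^H=0$, the part of $H^3(Z,R)$ on which $z$ acts by $-1$ is
$$H^2\bigl(C',H^1(A,R)\bigr)\cong H^1(E)\otimes\Lambda/(1-u)\Lambda .$$
The group $G$ acts on it by $\chi$. Its tensor product with $H^1(F)$ is therefore invariant. By Lemma 3.4 and (2), we get a subgroup $(\mathbb Z/3)^{4g}\subset H^4(Y)$. Poincaré duality gives another one in $H^5(Y)$.

## 4. The family of fourfolds

The construction depends on $E$, on the pair $(C,c)$ and on the hyperelliptic curve $F$, that is, on $2g+1$ parameters. No genericity assumption was used.

**An explicit example.** Take $E=C=F$ to be the curve $y^2=x^3+1$. Let $\iota=-1$, and let $c$ be the point $(2,3)$, which has order six. In the basis $1,\zeta$ of $\Lambda$, the fourfold $X$ is a resolution of the quotient of $E^4$ by
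$$s(a,b,x,f)=(a+b,\,-b,\,-x,\,f),\qquad t(a,b,x,f)=(b,\,a,\,c-x,\,-f).$$
Its partner $Y$ is a resolution of the quotient of $E^4$ by
$$s(a,b,x,f)=(-a-b,\,b,\,-x,\,f),\qquad t(a,b,x,f)=(-b,\,-a,\,c-x,\,-f).$$
Their Brauer groups are $(\mathbb Z/3)^4$ and $0$.

**Classes in the Grothendieck ring.** Let $\mathbb L\in K_0(\mathrm{Var}/\mathbb C)$ be the class of the affine line. Kuznetsov and Shinder [KS] conjectured that simply connected partners have the same class once $\mathbb L$ is inverted. Meinsma [Me] disproved this using integral Hodge structures. For our pairs the cohomology groups alone suffice. The use of torsion for this purpose goes back to Ekedahl [Ek].

**Proposition 4.1.** *The class $[X]-[Y]$ is not annihilated by any nonzero element of $\mathbb Z[\mathbb L]$.*

*Proof.* For a field $k$, the polynomial $P_k(T)=\sum_i\dim H^i(T,k)\,q^i$ of a smooth projective variety is multiplicative and satisfies the blow-up relation. By Bittner's presentation [Bi], it extends to a ring homomorphism $K_0(\mathrm{Var}/\mathbb C)\to\mathbb Z[q]$ with $\mathbb L\mapsto q^2$.

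The coefficient of $q^2$ in $P_{\mathbb F_3}-P_{\mathbb Q}$ is $4g$ for $X$ and $0$ for $Y$. So one of these two homomorphisms is nonzero on $[X]-[Y]$. The claim follows because $\mathbb Z[q]$ is a domain. ∎

**Higher dimensions.** Products give examples in all remaining dimensions.

**Corollary 4.2.** *Let $k\geq 1$ and $n\ge4k$. There exist $k+1$ simply connected smooth projective $n$-folds which are mutual Fourier–Mukai partners and have pairwise non-isomorphic Brauer groups.*

*Proof.* Take $X^a\times Y^{k-a}\times\mathbb P^{n-4k}$ for $0\le a\le k$. Exterior products of kernels give the equivalences. Each factor has $H^1=0$, torsion-free $H^2$ and $h^{2,0}=0$. By the Künneth formula and (1), the Brauer group of the product is $(\mathbb Z/3)^{4ga}$. ∎

## 5. Comparison with threefolds and further questions

Dimension four is the first in which the phenomenon of Theorem 3.7 can occur. The argument by topological K-theory is the one Addington uses in [Ad].

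**Proposition 5.1.** *Simply connected Fourier–Mukai partners of dimension at most three have isomorphic Brauer groups.*

*Proof.* Partners have the same dimension. An equivalence induces an isomorphism of topological K-groups [AT, §2.1]. It also induces an isomorphism of even rational cohomology that preserves the space of Hodge classes [Hu, §5.2]. The case of curves is trivial.

For a surface, the even cohomology has dimension $b_2+2$ and the Hodge classes have dimension $\rho+2$. For a threefold, hard Lefschetz gives the dimensions $2b_2+2$ and $2\rho+2$. In both cases $b_2-\rho$ is preserved.

A simply connected surface has $H^3=0$. A simply connected threefold has $H^1=H^5=0$. In its Atiyah–Hirzebruch spectral sequence, the differentials leaving $H^0$ and those entering $H^6=\mathbb Z$ vanish. Hence $K^1_{\rm top}\cong H^3$, and the claim follows from (1). ∎

This explains the role of the dimension. On a threefold, torsion in odd K-theory that leaves $H^3$ must go to $H^5\cong H_1$, so it is visible in the fundamental group. On a fourfold, $H^5$ can carry torsion even when the fundamental group is trivial. By §3.1, this is what happens for $Y$.

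Our construction does not decide two refinements of Problem 1.2. First, the prime $3$ enters through the discriminant of the hexagonal lattice.

**Question 5.2.** For which primes $p$ can simply connected partners have different $p$-torsion in their Brauer groups?

Second, $X$ and $Y$ carry a nonzero holomorphic three-form, which comes from $A\times C$. So they are neither rationally connected nor strict Calabi–Yau.

**Problem 5.3.** Is the Brauer group a derived invariant of rationally connected varieties, or of simply connected strict Calabi–Yau manifolds?
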